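\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Stochastic ordering of skewed stable laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the dependence of a stable law of index $\alpha$ on its skewness parameter $\beta$. When $\alpha<1$, a classical coupling shows that the strictly stable laws increase stochastically with $\beta$. The coupling is lost at $\alpha=1$, and for $\alpha>1$ the statement itself is false. We show that the order is recovered in the continuous parametrization of Zolotarev and Nolan, which is the usual one in statistical work. Specifically, (i) for every $1\le\alpha<2$ the distribution function is strictly decreasing in $\beta$ at every point, so that all quantiles increase. (ii) For $1<\alpha<2$ the median of the strictly stable law moves strictly in the opposite direction. (iii) The order in (i) is not a likelihood ratio order, it fails for the associated L\'evy processes at small times, and it fails for $\alpha<1/2$. The proofs rest on an integration by parts for a complex-valued function of one exponential variable.
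\end{abstract}

\section{Introduction}\label{sec1}

Fix $0<\alpha<2$ and $-1\le\beta\le1$, and let $S_{\alpha,\beta}$ be a standard stable variable. That is, for $t>0$,
\[
\E[e^{itS_{\alpha,\beta}}]=
\begin{cases}
\exp\{-t^{\alpha}(1-i\beta\tau)\}, & \alpha\ne1,\\
\exp\{-t(1+i\beta\frac{2}{\pi}\log t)\}, & \alpha=1,
\end{cases}
\]
where $\tau=\tan(\pi\alpha/2)$. When $\alpha<1$, the variable $S_{\alpha,1}$ is positive and, with $S'_{\alpha,1}$ an independent copy,
\begin{equation}\label{coupling}
S_{\alpha,\beta}\stackrel{d}{=}
\Bigl(\frac{1+\beta}{2}\Bigr)^{1/\alpha}S_{\alpha,1}
-\Bigl(\frac{1-\beta}{2}\Bigr)^{1/\alpha}S'_{\alpha,1}.
\end{equation}
The right-hand side increases with $\beta$, and so these laws are stochastically ordered; see Samorodnitsky and Taqqu \cite{ST}, Section 1.2. For $\alpha\ge1$ the variable $S_{\alpha,1}$ takes both signs and this argument is not available. In fact for $\alpha>1$ no two of the laws are comparable, since they all have mean zero.

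The last obstruction depends on the centering, and the family $S_{\alpha,\beta}$ is discontinuous at $\alpha=1$. In computation and inference one usually works instead with
\begin{equation}\label{Z}
Z_{\alpha,\beta}=S_{\alpha,\beta}-\beta\tau\quad(\alpha\ne1),
\qquad Z_{1,\beta}=S_{1,\beta},
\end{equation}
whose law is jointly continuous in $(\alpha,\beta)$. This is form (M) of Zolotarev \cite{Zol} and the $0$-parametrization of Nolan \cite{Nolan98,Nolan20}. It leads to the question of whether $Z_{\alpha,\beta}$ is stochastically increasing in $\beta$ when $\alpha\ge1$. The simple indicators disagree. The right tail grows with $\beta$, as does the mean $-\beta\tau$ when $\alpha>1$, but near $\beta=0$ the mode moves to the left (see Remark \ref{lr}). Our main result answers the question:
\begin{equation}\label{main}
\frac{\partial}{\partial\beta}\PP(Z_{\alpha,\beta}\le x)<0
\qquad\text{for } 1\le\alpha<2,\quad |\beta|<1,\quad x\in\mathbb R.
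\end{equation}
To our knowledge this had not been proved for any $\alpha\ge1$. Besides \eqref{coupling}, the closest results we know are those of Simon \cite{Simon}, who orders suitably normalized positive stable laws with respect to $\alpha$.

We work on the curve along which the exponent in the inversion formula is real. This curve is classical. It underlies Zolotarev's integral representation \cite{Zol,Nolan97} and the formulas of Kanter \cite{Kanter} and Chambers, Mallows and Stuck \cite{CMS}, and it has been studied for a large class of L\'evy exponents by Kwa\'snicki \cite{Kwas}. The new ingredient is a differential inequality along the curve in which neither $\beta$ nor $x$ appears.

\subsection{Outline}

Section \ref{sec2} expresses the distribution function, the density and the derivative in \eqref{main} as expectations of functions of one complex random variable. Section \ref{sec3} contains two inequalities, one in mean and one pointwise. These are combined in Section \ref{sec4} to give \eqref{main} and some consequences. Section \ref{sec5} treats the medians of the strictly stable laws. Section \ref{sec6} shows that \eqref{main} fails for $\alpha<1/2$. We do not decide it for $1/2\le\alpha<1$.

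\subsection{Some notation and background}

Let $F_\beta$ and $f_\beta$ denote the distribution function and density of $Z_{\alpha,\beta}$. With principal branches on $\re\xi\ge0$, set
\[
b(\xi)=
\begin{cases}
\tau(\xi^\alpha-\xi), & \alpha\ne1,\\
-\frac2\pi\,\xi\log\xi, & \alpha=1,
\end{cases}
\qquad
W(\xi)=\xi^\alpha-i\beta b(\xi)+ix\xi,
\]
so that $\E[e^{it(Z_{\alpha,\beta}-x)}]=e^{-W(t)}$ for $t>0$. Fourier inversion, in the form given by Gil-Pelaez \cite{GP} for $F_\beta$, yields the absolutely convergent integrals
\begin{equation}\label{inv}
F_\beta(x)=\frac12-\frac1\pi\int_0^\infty\im e^{-W(t)}\,\frac{dt}{t},
\qquad
f_\beta(x)=\frac1\pi\re\int_0^\infty e^{-W(t)}\,dt.
\end{equation}
Since $|b(t)|t^{-1}e^{-t^\alpha}$ is integrable, we may differentiate to get
\begin{equation}\label{D}
D_\beta(x):=-\frac{\partial}{\partial\beta}F_\beta(x)
=\frac1\pi\re\int_0^\infty\frac{b(t)}{t}\,e^{-W(t)}\,dt.
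\end{equation}

From now until Section \ref{sec6} we take $1\le\alpha<2$, and put
\[
\delta=\alpha-1,\qquad \kappa=\delta\cot(\pi\delta/2)>0,
\]
with $\kappa=2/\pi$ when $\delta=0$. For $\delta>0$ we have $\tau=-\kappa/\delta$. The primitive of $b(\xi)/\xi$ that vanishes at $0$ is
\begin{equation}\label{K}
K(\xi)=
\begin{cases}
(\kappa/\delta)(\xi-\xi^\alpha/\alpha), & \alpha>1,\\
\kappa(\xi-\xi\log\xi), & \alpha=1.
\end{cases}
\end{equation}
To a point $\xi=re^{i\varphi}$ with $r>0$ and $|\varphi|\le\pi/2$ we attach the quantities
\begin{equation}\label{coords}
\psi=|\varphi|,\qquad z=\frac{2\psi}{\pi},\qquad
R=\re\xi=r\cos\psi,\qquad U=\re\xi^\alpha=r^\alpha\cos\alpha\psi.
\end{equation}
Note that $U>0$ if and only if $\alpha\psi<\pi/2$.

\begin{rem}
Throughout, $\gamma_1$ is an exponential variable with mean $1$, $\gamma_{\mathrm E}$ is Euler's constant and $U_+=\max(U,0)$. When $\delta=0$, the expression $\sin(\delta\varphi)/\delta$ is read as $\varphi$.
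\end{rem}

\section{Representations by an exponential variable}\label{sec2}

In this section and the next, $|\beta|<1$ and $x\in\mathbb R$ are fixed.

\subsection{The curve}

Define
\[
p(\varphi)=\cos\delta\varphi-\beta\kappa\,\frac{\sin\delta\varphi}{\delta}.
\]
Direct calculation gives
\begin{equation}\label{ids}
\re\frac{W(\xi)}{\xi}=r^\delta p(\varphi),
\qquad
\xi W'(\xi)=W(\xi)+(\delta+i\beta\kappa)\xi^\alpha,
\end{equation}
and these two identities together imply
\begin{equation}\label{ReW}
\re W'(\xi)=\alpha r^\delta p(\varphi).
\end{equation}
For $\delta>0$, concavity of the sine shows that
\begin{equation}\label{pbound}
p(\varphi)\ge\cos\delta\psi-\cot(\pi\delta/2)\sin\delta\psi
=\frac{\sin\delta(\pi/2-\psi)}{\sin(\pi\delta/2)}\ge1-z.
\end{equation}
For $\delta=0$ we again have $p(\varphi)=1-2\beta\varphi/\pi\ge1-z$. In both cases $p(\varphi)>1-z$ when $\psi>0$, because $|\beta|<1$. Hence $p_*:=\min_{|\varphi|\le\pi/2}p(\varphi)$ is positive, and
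\begin{equation}\label{proper}
|W(\xi)|\ge p_*|\xi|^\alpha\qquad\text{for }\re\xi\ge0.
\end{equation}

\begin{prop}\label{prop21}
For each $w>0$ there is exactly one point $\xi(w)$ with $\re\xi(w)>0$ and $W(\xi(w))=w$. The map $w\mapsto\xi(w)$ is smooth, and
\[
\xi'(w)=\frac{1}{W'(\xi(w))},\qquad
|\xi(w)|\le(w/p_*)^{1/\alpha},\qquad
\lim_{w\to\infty}|\xi(w)|=\infty.
\]
\end{prop}

\begin{proof}
Let $\mathbb H$ be the open right half-plane. A difference quotient of $W$ between two points of $\mathbb H$ is an average of $W'$ over a segment, so by \eqref{ReW} it has positive real part. Thus $W$ is injective on $\mathbb H$ and has an analytic inverse on the open set $W(\mathbb H)$.

By \eqref{ids}, $\im W(it)$ is nonzero and has the sign of $t$, for real $t\ne0$. Hence $W$ is real at some point of the unit half circle in $\mathbb H$. Its value there is positive, since both $\xi$ and $W(\xi)/\xi$ have arguments in $(-\pi/2,\pi/2)$. So the open set $W(\mathbb H)\cap(0,\infty)$ is nonempty.

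It is also closed in $(0,\infty)$. Indeed if $W(\xi_n)\to w>0$, then by \eqref{proper} a subsequence of $(\xi_n)$ converges. The limit is not $0$, since $W(0)=0$, and it is not elsewhere on the imaginary axis, where $W$ is not real. Therefore $(0,\infty)\subset W(\mathbb H)$. The remaining statements follow from \eqref{proper} and the continuity of $W$.
\end{proof}

\subsection{Identities}

Under an expectation sign, the quantities $\varphi$, $z$, $R$ and $U$ will always be those of the random point $\Xi=\xi(\gamma_1)$. The first two parts of the next result are a form of Zolotarev's representation.

\begin{prop}\label{prop22}
There are the identities
\begin{itemize}
\item[(i)] $F_\beta(x)=\frac12-\frac1\pi\E[\varphi]$;
\item[(ii)] $f_\beta(x)=\frac1\pi\E[R]$;
\item[(iii)] $D_\beta(x)=\frac1\pi\E[\re K(\Xi)]$.
\end{itemize}
\end{prop}

\begin{proof}
Let $h(\xi)$ be one of $\log\xi$, $\xi$ and $K(\xi)$. Write $J(w)$ for the integral of $e^{-W}h'$ along the circular arc in $\mathbb H$ from $|\xi(w)|$ to $\xi(w)$. By Cauchy's theorem, for $0<w_0<w_1$,
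\begin{equation}\label{cauchy}
\int_{|\xi(w_0)|}^{|\xi(w_1)|}e^{-W(t)}h'(t)\,dt
=J(w_0)-J(w_1)+\int_{w_0}^{w_1}e^{-w}\,dh(\xi(w)).
\end{equation}

We first check that $J(w)\to0$ as $w\to\infty$. By \eqref{ids}, $\xi W'/W\to\alpha$ as $r\to\infty$, uniformly in $\varphi$. For $\delta>0$ this is because $W/\xi^\alpha\to1+i\beta\kappa/\delta$. For $\delta=0$ it is because either $\beta=0$ or $|W/\xi|\to\infty$. Thus $\partial_\varphi\arg W=\re(\xi W'/W)$ is positive for large $r$, and along the arc $\arg W$ moves monotonically from $\arg W(r)$ to $0$. Since $\re W(r)=r^\alpha$ and $|W(r)|=O(r^\alpha\log r)$, on the arc we have
\[
\re W\ge p_*r^\alpha\cos\arg W(r)=\frac{p_*r^{2\alpha}}{|W(r)|}
\ge\frac{Cr^\alpha}{\log r}
\]
for some $C>0$. As $h'$ grows at most polynomially, $J(w)\to0$.

As $w\to0$, we have $J(w)\to0$ and $h(\xi(w))\to0$ for $h=\xi$ and $h=K$. For $h=\log\xi$ we have $J(w)=i\arg\xi(w)+o(1)$. Now integrate the last term of \eqref{cauchy} by parts, and let $w_0\to0$ and $w_1\to\infty$. Taking real parts and using \eqref{inv} and \eqref{D} gives (ii) and (iii). For (i) take imaginary parts, and note that $\im J(w_0)$ cancels the boundary term $-e^{-w_0}\arg\xi(w_0)$ in the limit.
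\end{proof}

\section{Two inequalities}\label{sec3}

The function $\re K$ is negative at large real $\xi$, so Proposition \ref{prop22}(iii) does not by itself determine the sign of $D_\beta$. The next result limits the weight that $\Xi$ can put on such points. It uses the familiar integration by parts for the exponential law (see, for instance, Bobkov and Ledoux \cite{BL}).

\begin{prop}\label{prop31}
At every point of the curve $\xi(w)$ where $U>0$,
\begin{equation}\label{diffineq}
\frac{d}{dw}(RU)\le\Bigl(1+\frac1\alpha\Bigr)\frac{R}{1-z}.
\end{equation}
Consequently,
\begin{equation}\label{meanineq}
\E[RU_+]\le\Bigl(1+\frac1\alpha\Bigr)\E\Bigl[\frac{R}{1-z};\,U>0\Bigr]<\infty.
\end{equation}
\end{prop}

\begin{proof}
Suppose $U>0$, and set $q=\cos\alpha\psi/\cos\psi\in(0,1]$, so that $U=r^\delta qR$. We use twice that $\re(1/\zeta)\le1/\re\zeta$ when $\re\zeta>0$. First, by \eqref{ReW} and \eqref{pbound},
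\begin{equation}\label{first}
U\frac{dR}{dw}=U\re\frac{1}{W'}\le\frac{U}{\alpha r^\delta p}
=\frac{qR}{\alpha p}\le\frac{R}{\alpha(1-z)}.
\end{equation}

On the curve, the first identity in \eqref{ids} reads $w=r^\alpha p/\cos\psi$. The second then gives
\[
\re\frac{\xi W'}{\xi^\alpha}=\delta+wr^{-\alpha}\cos\alpha\psi=\delta+pq.
\]
Put $\varepsilon=\pi/2-\psi$. Then $0<\varepsilon-\delta\psi\le\varepsilon\le\pi/2$, and by concavity of the sine,
\[
q=\frac{\sin(\varepsilon-\delta\psi)}{\sin\varepsilon}
\ge1-\frac{\delta\psi}{\varepsilon}=1-\frac{\delta z}{1-z}.
\]
It follows that $\delta+pq\ge\delta+(1-z)q\ge\alpha(1-z)$. Hence
\begin{equation}\label{second}
\frac{dU}{dw}=\alpha\re\frac{\xi^\alpha}{\xi W'}\le\frac{\alpha}{\delta+pq}\le\frac1{1-z}.
\end{equation}
Inequalities \eqref{first} and \eqref{second} yield \eqref{diffineq}.

The function $H=RU_+$ is locally Lipschitz in $w>0$, and $H'=0$ almost everywhere on $\{U\le0\}$. By Proposition \ref{prop21}, $H=O(w^{1+1/\alpha})$ and $R/(1-z)\le\pi r/2=O(w^{1/\alpha})$. We obtain \eqref{meanineq} by inserting \eqref{diffineq} in
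\[
\int_{w_0}^{w_1}e^{-w}H\,dw=e^{-w_0}H(w_0)-e^{-w_1}H(w_1)+\int_{w_0}^{w_1}e^{-w}H'\,dw
\]
and letting $w_0\to0$ and $w_1\to\infty$.
\end{proof}

The second inequality holds throughout the half-plane and does not involve the curve.

\begin{prop}\label{prop32}
Let $\re\xi>0$.
\begin{itemize}
\item[(i)] If $U\le0$, then $\re K(\xi)>0$.
\item[(ii)] If $U>0$, then
\begin{equation}\label{point}
\re K(\xi)>\frac{\kappa R}{4}\Bigl[\Bigl(1+\frac1\alpha\Bigr)\frac1{1-z}-U\Bigr].
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
The case $U\le0$ occurs only when $\alpha>1$, and then (i) is immediate from \eqref{K}. For (ii), set
\[
c=2-\log4=0.6137\ldots,\qquad
G(\psi)=\psi\tan\psi+\log\cos\psi=\int_0^\psi\frac{s\,ds}{\cos^2s}.
\]
The product formula for the cosine gives $\cos s\le1-4s^2/\pi^2$ on $[0,\pi/2]$, and hence $G(\psi)\ge(\pi^2/8)z^2/(1-z^2)$. Therefore
\begin{align*}
(1-z^2)\Bigl(c+G(\psi)-\frac{1}{2(1-z)}\Bigr)
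&\ge\Bigl(\frac{\pi^2}{8}-c\Bigr)z^2-\frac z2+c-\frac12\\
&\ge0.61z^2-0.5z+0.11.
\end{align*}
The last quadratic has negative discriminant, so
\begin{equation}\label{Gineq}
\frac1{2(1-z)}<c+G(\psi).
\end{equation}

Suppose first that $\alpha=1$, so that $U=R$. Using $\log R\le R/4-1+\log4$, we find
\[
\frac{\re K(\xi)}{\kappa R}=1+G(\psi)-\log R\ge c+G(\psi)-\frac R4,
\]
and \eqref{point} follows from \eqref{Gineq}.

Now let $\alpha>1$ and $\omega=\frac12(1+1/\alpha)\le1$. Multiplying by $\delta/(\kappa R)$ turns \eqref{point} into
\begin{equation}\label{goal}
\frac{U}{\alpha R}-\frac{\delta U}{4}+\frac{\omega\delta}{2(1-z)}<1.
\end{equation}
Put $k=U/R^\alpha=\cos\alpha\psi/\cos^\alpha\psi>0$ and $A=4^\delta\alpha^{-2\alpha}$. The inequality between weighted geometric and arithmetic means gives
\begin{equation}\label{amgm}
\frac{U}{\alpha R}=\Bigl(\frac{\alpha U}{4}\Bigr)^{\delta/\alpha}(\alpha Ak)^{1/\alpha}
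\le\frac{\delta U}{4}+Ak.
\end{equation}
For $0\le s<\pi/2$ we have $\sin\delta s\ge\delta s\cos\delta s\ge\delta s\cos^\delta s$, the second step by concavity of $\log\cos$. Differentiating $k$ with respect to $\psi$ then shows that
\begin{equation}\label{kineq}
1-k=\alpha\int_0^\psi\frac{\sin\delta s}{\cos^{2+\delta}s}\,ds\ge\alpha\delta\,G(\psi).
\end{equation}
In particular $k\le1$. By \eqref{Gineq}, \eqref{amgm} and \eqref{kineq}, the left-hand side of \eqref{goal} is strictly less than
\[
Ak+\omega\Bigl(\delta c+\frac{1-k}{\alpha}\Bigr).
\]
This is affine in $k$, so it remains to bound it by $1$ at $k=0$ and $k=1$.

At $k=0$ the required bound is equivalent to $c\le1/\alpha+1/(\alpha+1)$, and the right-hand side is at least $5/6$. At $k=1$ it suffices that $A\le1-\delta c$. Since $\log s\ge(s-1)\log2$ on $[1,2]$,
\[
\log A=-\delta c-2\int_1^\alpha\log s\,ds\le-\delta c-\delta^2\log2.
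\]
On the other hand, as $c<0.62$,
\[
\log(1-\delta c)\ge-\delta c-\frac{\delta^2c^2}{2(1-\delta c)}\ge-\delta c-0.51\,\delta^2.
\]
Because $\log2>0.51$, this completes the proof.
\end{proof}

\section{The stochastic order for $1\le\alpha<2$}\label{sec4}

We can now prove the main result.

\begin{prop}\label{prop41}
Let $1\le\alpha<2$.
\begin{itemize}
\item[(i)] $D_\beta(x)>0$ for all $|\beta|<1$ and $x\in\mathbb R$.
\item[(ii)] If $-1\le\beta_1<\beta_2\le1$, then for every $x\in\mathbb R$,
\[
\PP(Z_{\alpha,\beta_1}>x)<\PP(Z_{\alpha,\beta_2}>x).
\]
\item[(iii)] For each $0<u<1$, the quantile $F_\beta^{-1}(u)$ is strictly increasing in $\beta\in[-1,1]$.
\end{itemize}
\end{prop}

\begin{proof}
By Propositions \ref{prop22}(iii) and \ref{prop32},
\[
\pi D_\beta(x)=\E[\re K(\Xi)]
>\frac\kappa4\Bigl\{\Bigl(1+\frac1\alpha\Bigr)\E\Bigl[\frac{R}{1-z};\,U>0\Bigr]-\E[RU_+]\Bigr\}.
\]
The right-hand side is nonnegative by \eqref{meanineq}, which gives (i). Statement (ii) follows because $F_\beta(x)$ is continuous in $\beta\in[-1,1]$. Statement (iii) follows from (ii) and the continuity of $F_\beta$ in $x$.
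\end{proof}

\begin{rem}
For $1<\alpha<2$, equations \eqref{inv} and \eqref{D} show that (i) is the pointwise inequality
\[
(-\Delta)^{(\alpha-1)/2}f_\beta<f_\beta.
\]
Thus the order amounts to a bound of Li--Yau type whose constant does not depend on the skewness. For bounds of this kind for the symmetric fractional heat kernel, see Weber and Zacher \cite{WZ}.
\end{rem}

\begin{rem}\label{lr}
The order cannot be strengthened to the likelihood ratio order. At $(x,\beta)=(0,0)$ we have $f_0'(0)=0$ and
\[
\partial_\beta\partial_xf_\beta(x)=\frac1\pi\int_0^\infty t\,b(t)e^{-t^\alpha}\,dt
=\begin{cases}
\dfrac{\tau}{\pi\alpha}\,[\Gamma(1+2/\alpha)-\Gamma(3/\alpha)], & \alpha>1,\\[8pt]
-2\Gamma'(3)/\pi^2, & \alpha=1.
\end{cases}
\]
Both expressions are negative. For the first, note that $\tau<0$, that $3/2<3/\alpha<1+2/\alpha$, and that $\Gamma$ increases on $[3/2,\infty)$. So $\partial_\beta\partial_x\log f_\beta<0$ at this point. Since $f_0''(0)<0$, the mode moves to the left as $\beta$ increases through $0$, although every quantile moves to the right.
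\end{rem}

\subsection{Some special cases}

\begin{example}[Perturbing the Cauchy law]
When $\alpha=1$ the two parametrizations agree, and Proposition \ref{prop41} orders the family joining the Cauchy law ($\beta=0$) to the Landau law ($\beta=1$). At $\beta=0$ we have $\Xi=\gamma_1/(1+ix)$, and the quantile located at $x$ moves with speed
\[
\frac{D_0(x)}{f_0(x)}=\frac2\pi\Bigl(\gamma_{\mathrm E}+\frac12\log(1+x^2)+x\arctan x\Bigr).
\]
\end{example}

\begin{example}[Increasing statistics]
Fix $1\le\alpha<2$, a scale $\sigma>0$ and a location $\mu$. If $V_1,V_2,\ldots$ are independent uniform variables, then $\mu+\sigma F_\beta^{-1}(V_j)$, $j\ge1$, is a stable sample in which every observation increases with $\beta$. Hence every coordinatewise nondecreasing statistic is stochastically nondecreasing in $\beta$. A test that rejects for large values of such a statistic has monotone power, and its size on $\{\beta\le\beta_0\}$ is attained at $\beta_0$.
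\end{example}

\begin{example}[L\'evy processes]
Let $(Z_\beta(s),s\ge0)$ be the L\'evy process with $Z_\beta(1)\stackrel{d}{=}Z_{\alpha,\beta}$. As in \eqref{D},
\begin{equation}\label{levy}
-\frac{\partial}{\partial\beta}\PP(Z_\beta(s)\le x)
=\frac s\pi\re\int_0^\infty\frac{b(t)}{t}\,e^{-st^\alpha+is\beta b(t)-ixt}\,dt.
\end{equation}
For $s\ge1$ this equals $s\,\E[D_\beta(x-Z_\beta(s-1))]$ by Fubini's theorem, so the order holds at all times $s\ge1$. At $(x,\beta)=(0,0)$, however, \eqref{levy} equals
\[
\frac{\kappa}{\pi\alpha\delta}\bigl(\Gamma(1/\alpha)s^{\delta/\alpha}-1\bigr)\quad(\alpha>1),
\qquad
\frac{\kappa}{\pi}(\gamma_{\mathrm E}+\log s)\quad(\alpha=1).
\]
The order therefore fails for $s<\Gamma(1/\alpha)^{-\alpha/\delta}$, and for $s<e^{-\gamma_{\mathrm E}}$ when $\alpha=1$. In particular, Proposition \ref{prop41} cannot come from a monotone coupling of the processes.
\end{example}

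\section{Medians of strictly stable laws}\label{sec5}

Let $m(\beta)$ denote the median of $S_{\alpha,\beta}$. It is nondecreasing in $\beta$ when $\alpha<1$, by \eqref{coupling}, and strictly increasing when $\alpha=1$, by Proposition \ref{prop41}. The next result covers the remaining indices.

\begin{prop}\label{prop51}
For $1<\alpha<2$ and $|\beta|<1$,
\[
\tan(\pi\alpha/2)<m'(\beta)<0.
\]
\end{prop}

\begin{proof}
Let $x=m(\beta)-\beta\tau$ be the median of $Z_{\alpha,\beta}$. By Proposition \ref{prop22}(ii), $f_\beta(x)>0$. The implicit function theorem and \eqref{K} give
\[
m'(\beta)=\tau+\frac{D_\beta(x)}{f_\beta(x)}=\frac{\tau\,\E[U]}{\alpha\,\E[R]}.
\]
The lower bound is thus Proposition \ref{prop41}(i). Since $\tau<0$, it remains to show that $\E[U]>0$. If $\beta=0$, then $x=0$ and $U=\gamma_1$. As $m$ is an odd function, we may otherwise assume $\beta<0$.

Define $\theta$ by $\tan\alpha\theta=\beta\tau$ and $0<\alpha\theta<\pi(1-\delta)/2$. Writing $m=m(\beta)$, we have $W(\xi)=e^{-i\alpha\theta}\xi^\alpha/\cos\alpha\theta+im\xi$. So on the curve,
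\begin{equation}\label{polar}
r^\delta\sin\alpha(\theta-\varphi)=m\cos\alpha\theta\cos\varphi,
\qquad |\alpha(\theta-\varphi)|<\pi.
\end{equation}
Proposition \ref{prop22}(i) gives $\E[\varphi]=0$. If $m\le0$, then \eqref{polar} would force $\varphi\ge\theta>0$ everywhere. Hence $m>0$ and $\varphi<\theta$. With $r_0^\delta=m\cot\alpha\theta$, equation \eqref{polar} becomes
\begin{equation}\label{ratio}
\Bigl(\frac{r_0}{r}\Bigr)^{\delta}=\frac{\cos\alpha\varphi-\cot\alpha\theta\,\sin\alpha\varphi}{\cos\varphi}.
\end{equation}
We claim that $U>\delta r_0^\alpha\varphi$ on the whole curve. Taking expectations will then finish the proof.

If $0\le\varphi<\theta$, then $r\ge r_0$ by \eqref{ratio}, and
\[
\cos\alpha\varphi>\sin\frac{\pi\delta}{2}\ge\frac{\pi\delta}{2}\cos\frac{\pi\delta}{2}
\ge\frac{\pi\delta}{2}(1-\delta)>\delta\varphi.
\]
If $-\pi/(2\alpha)\le\varphi<0$, then $U\ge0$ and the claim is clear. Finally let $\varphi=-\psi$ with $\alpha\psi>\pi/2$. Since $\cot\alpha\theta>\tan(\pi\delta/2)$ and $0<\alpha\psi-\pi\delta/2\le\psi$, the numerator in \eqref{ratio} is at least
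\[
\frac{\cos(\alpha\psi-\pi\delta/2)}{\cos(\pi\delta/2)}\ge\cos\psi.
\]
Thus $r\le r_0$, and because $\cos\alpha\psi<0$,
\[
U\ge r_0^\alpha\cos\alpha\psi\ge-r_0^\alpha(\alpha\psi-\pi/2)>-\delta r_0^\alpha\psi.\qedhere
\]
\end{proof}

\section{A remark about the case $\alpha<1$}\label{sec6}

When $\alpha<1$ we have $\tau>0$, so the shift in \eqref{Z} works against the order given by \eqref{coupling}. Formula \eqref{D} is still valid and gives
\[
D_0(0)=\frac{\tau}{\pi}\int_0^\infty(t^{\alpha-1}-1)e^{-t^\alpha}\,dt
=\frac{\tau}{\pi\alpha}\bigl[1-\Gamma(1/\alpha)\bigr].
\]
This is negative exactly when $\alpha<1/2$. For these indices $Z_{\alpha,\beta}$ is not stochastically increasing in $\beta$, and its median decreases near $\beta=0$. The formula suggests that the order might hold for all $\alpha\ge1/2$, but we have not proved this. The estimates of Section \ref{sec3} use $\alpha\ge1$, and we leave the range $1/2\le\alpha<1$ open.

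\end{document}
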